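\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\Dist}{\mathsf{dist}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Tail}{\mathsf{tail}}
\newcommand{\Gate}{\mathsf{gate}}
\newcommand{\Time}{\mathsf{time}}
\newcommand{\Dep}{\mathsf{dep}}
\newcommand{\Pop}{\mathsf{ones}}

\title{An Almost Linear Time Approximation Scheme\\ for the $k$ Most Vital Edges of Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$k$ most vital edges problem}, also known as shortest path interdiction, asks for $k$ edges of a weighted graph whose failure makes the distance from $s$ to $t$ as large as possible. For $k=1$ it is the classical application of replacement paths. For general $k$ it is W[1]-hard to solve exactly, and under the Unique Games Conjecture it has no constant-factor approximation in polynomial time. We give a deterministic algorithm that finds a $(1-\eps)$-approximate solution in any directed graph with $n$ vertices, $m$ edges and integer weights in $[0,W]$ in
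\[
(k/\eps)^{O(k^2/\eps)}\cdot m^{1+o(1)}\log (nW)
\]
time. The solution has at most $k$ edges. The same bound holds for vertex failures and for undirected graphs. To our knowledge, no constant ratio was previously known to be achievable in $f(k)\cdot\mathrm{poly}(n)$ time, even for undirected unweighted graphs, and for ratio $1-\eps$ the exponent of $n$ in the best running time grew linearly with $k$. The algorithm uses a progressive Dijkstra computation to turn each unsuccessful search for a solution into an ordering of the candidates for one failure.
\end{abstract}

\section{Introduction}

\subsection{Background and Our Result}

A basic question about a fault-prone network is how much longer a route can become when a few links fail, and which links are responsible. Let $G$ be a directed graph with $n$ vertices, $m$ edges and nonnegative edge weights, and let $s$ and $t$ be two vertices. The \emph{$k$ most vital edges problem} ($k$-MVE) asks for a set $F$ attaining
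\[
\OPT=\max_{F\subseteq E(G),\ |F|\le k}\Dist_{G-F}(s,t).
\]
It has been studied since the 1980s~\cite{BGV89,CS82,MMG89}. In operations research it is called \emph{shortest path interdiction}~\cite{IW02}, and its decision version is the \emph{length-bounded cut} problem~\cite{BEH10}.

The case $k=1$ was an early motivation for the replacement path problem (RP), in which one computes $\Dist_{G-e}(s,t)$ for all edges $e$. Although exact RP faces conditional lower bounds in weighted directed graphs, Bernstein~\cite{Ber10} approximated it within $1+\eps$ in nearly linear time. Harada, Kitamura, Izumi, and Masuzawa~\cite{HKIM24} showed that his technique, the \emph{progressive Dijkstra} algorithm, can serve all destinations at once within nearly linear time. Thus, for one failure, a small error removes the cost of trying the possible failures one by one. We ask whether the same is true for any fixed number of failures.

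For $k\ge 2$ a table of all replacement distances is too large to write down in nearly linear time, but one may still hope to find its largest entry. The known methods essentially scan the table (Table~\ref{tab:upper}). An optimal set can be assumed to contain an edge of the current shortest path. Branching on that edge and finishing with the one-failure algorithm of~\cite{Ber10}, or with the two-failure algorithm of Chechik and Zhang~\cite{CZ24}, takes $\tilde O(mn^{k-1})$ or $\tilde O(n^k)$ time.\footnote{The notation $\tilde O(\cdot)$ hides polylogarithmic factors. When quoting earlier approximation algorithms, we take $\eps$ to be constant and the weights to be polynomially bounded.}

Two hardness results limit what can be expected (Table~\ref{tab:lower}). Golovach and Thilikos~\cite{GT11} proved that the exact problem is W[1]-hard with parameter $k$, even for unit weights. Lee~\cite{Lee17} proved that, under the Unique Games Conjecture, it is NP-hard to approximate within any constant factor when $k$ is part of the input. So neither a small $k$ nor approximation is sufficient alone. We prove that together they bring the running time down to almost linear.

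\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes a directed graph $G$ with integer edge weights in $[0,W]$, vertices $s$ and $t$, an integer $k\ge1$ and $\eps\in(0,1/2]$, and returns a set $F$ of at most $k$ edges with
\[
\Dist_{G-F}(s,t)\ge(1-\eps)\cdot\OPT .
\]
Its running time is $(k/\eps)^{O(k^2/\eps)}\cdot m^{1+o(1)}\log(nW)$.
\end{theorem}

The term $o(1)$ does not depend on $k$ or $\eps$. Hence $k$-MVE has an efficient parameterized approximation scheme. For constant $\eps$ and polynomially bounded weights, the running time remains $m^{1+o(1)}$ up to $k=(\log m)^{0.49}$. Under the assumptions above, a superpolynomial dependence is necessary in each of the two parameters. For $k$ this is Lee's theorem. For $1/\eps$, observe that $\eps=1/n$ gives an exact solution for unit weights, so a running time of $f(k)\cdot\mathrm{poly}(n/\eps)$ would imply $\mathrm{FPT}=\mathrm{W[1]}$.

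With $m^{2+o(1)}$ in place of $m^{1+o(1)}$, our proof is elementary and self-contained. To reach $m^{1+o(1)}$ we replace repeated calls of Dijkstra's algorithm by the incremental shortest path algorithm of Liu~\cite{Liu25}. The usual variants of the problem are covered as well.

\begin{corollary}\label{cor:variants}
The ratio and the running time of Theorem~\ref{thm:main} are also attainable in the following settings.
\begin{enumerate}
\item The failures are vertices other than $s$ and $t$, or the graph is undirected, or both.
\item A chosen edge is not deleted, but its weight rises to a prescribed integer of at most $W$.
\item Edges have nonnegative costs, and $\OPT$ is taken over the sets of at most $k$ edges whose total cost is at most a given $B>0$. Here the output has at most $k$ edges and cost at most $(1+\eps)B$.
\end{enumerate}
With an additional factor $n^2$ in the running time, the largest diameter that $k$ edge failures can cause is approximated within the same ratio.
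\end{corollary}

For each edge of an unknown optimal solution, our algorithm keeps an ordered list of candidates. It moves one pointer through each list and never moves a pointer back, so it inspects at most $km$ of the $m^k$ combinations. If this sweep finds no good solution, the short paths seen during the sweep tell us how to build a better list for one of the failures. After $O(k^2/\eps)$ improvements the sweep must succeed. The progressive Dijkstra technique of~\cite{Ber10,HKIM24} enters through a structural property: it represents all of those short paths in a single tree that contains only polylogarithmically many copies of each edge. The unknown failures therefore affect few places of the tree, and we can afford to guess how to avoid them.

\begin{table}[t]
\caption{Upper bounds for $k$-MVE. In the column ``input'', D and U mean directed and undirected, $+$ means weighted, and $1$ means unit weights. The first five rows follow from algorithms for replacement paths.}
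\label{tab:upper}
\centering\small
\begin{tabular}{ccccc}
\hline
ref & failures & input & ratio & time\\
\hline
\cite{MMG89} & $1$ & U/$+$ & $1$ & $O(m+n\log n)$\\
\cite{Ber10} & $1$ & D/$+$ & $1-\eps$ & $\tilde O(m)$\\
\cite{VWX22} & $k\ge2$ & D/$+$ & $1$ & $\tilde O(n^{k+1})$\\
\cite{CZ24} & $2$ & D/$+$ & $1-\eps$ & $\tilde O(n^2)$\\
\cite{CZ24} with branching & $k\ge2$ & D/$+$ & $1-\eps$ & $\tilde O(n^{k})$\\
\cite{GT11} & $k$ & D/$1$ & $1$ & $\OPT^{k}\cdot\mathrm{poly}(n)$\\
\textbf{This paper} & $k$ & D/$+$ & $1-\eps$ & $(k/\eps)^{O(k^2/\eps)}m^{1+o(1)}\log(nW)$\\
\hline
\end{tabular}

\vspace{3mm}
\caption{Hardness of $k$-MVE.}
\label{tab:lower}
\begin{tabular}{cccc}
\hline
ref & ratio & excluded time & assumption\\
\hline
\cite{BKS95} & $1$ & $\mathrm{poly}(n)$ & $\mathrm{P}\ne\mathrm{NP}$\\
\cite{KBB08} & any constant above $1/2$ & $\mathrm{poly}(n)$ & $\mathrm{P}\ne\mathrm{NP}$\\
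\cite{GT11} & $1$ & $f(k)\cdot\mathrm{poly}(n)$ & $\mathrm{FPT}\ne\mathrm{W[1]}$\\
\cite{Lee17} & any constant & $\mathrm{poly}(n)$ & Unique Games and $\mathrm{P}\ne\mathrm{NP}$\\
\hline
\end{tabular}
\end{table}

\subsection{Related Work}

Bazgan, Fluschnik, Nichterlein, Niedermeier, and Stahlberg~\cite{BFNNS19} study $k$-MVE in undirected graphs under many parameters. For unit weights they also give parameterized approximations, whose factors grow with $n$. Baier et al.~\cite{BEH10} study the other direction of approximation, in which the length bound is fixed and the number of deleted edges is minimized.

There is a large literature on distance sensitivity oracles for multiple failures (see~\cite{DR22,HLRS26,Long26} and the references therein), and on computing all multi-failure replacement distances~\cite{CZ24,HT26,VWX22}. An oracle evaluates a failure set supplied by the user. It does not by itself find the worst set without about $n^k$ queries.

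The technique closest to ours is the \emph{flow-augmentation} of Kim, Kratsch, Pilipczuk, and Wahlstr\"om~\cite{KKPW22}, which was recently adapted to fault-tolerant strong connectivity by Anand, Saranurak, and Wang~\cite{ASW26}. It turns an unknown minimal $s$-$t$ cut of small size into a minimum cut. Each cut edge then lies on a known flow path, and everything after it on that path is on the side of $t$. Our lists borrow this idea, in a one-sided form and with distances in place of reachability. Flow-augmentation does not apply directly, because a solution of $k$-MVE need not be a cut. It becomes a cut if every vertex is copied once for each possible distance from $s$, but the size of that cut grows with the number of distances. One cannot round the weights to make this number small, since a short path may have many edges. We construct the lists by a separate argument.

Our history tree (Section~\ref{sec:tree}) is a variant of the progressive Dijkstra algorithm~\cite{Ber10,HKIM24}. Similar dyadic schedules for controlling the error under edge insertions appear in the work of Kyng, Meierhans, and Probst Gutenberg~\cite{KMP22} and of G\'orkiewicz and Karczmarz~\cite{GK25}. We also use heavy path decomposition~\cite{ST83} and hashing modulo small primes~\cite{FKS84}.

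\section{Preliminary}\label{sec:prelim}

Graphs are directed and may have parallel edges. An edge $e=(u,v)$ has weight $w(e)\ge0$ and tail $\Tail(e)=u$. The length $w(P)$ of a walk $P$ is the sum of its edge weights. We write $G-F$ for $G$ without the edges of $F$, and $\Dist_H(u,v)$ for the distance from $u$ to $v$ in $H$, which may be $\infty$. Logarithms are binary. We assume $s\ne t$, $W\ge1$, $m\ge2$, and, after deleting isolated vertices, $n=O(m)$. Running times refer to a word RAM in which every input number fits in a word. To avoid confusion with $G$, the vertices of rooted trees are called \emph{nodes}.

We solve a slightly more general problem, in which each failure has its own domain. The input contains nonempty sets $D_1,\dots,D_k\subseteq E(G)$. A \emph{selection} is a set $\{x_1,\dots,x_k\}$ with $x_i\in D_i$ for all $i$, where the $x_i$ need not be distinct. The optimum is taken over all selections. Theorem~\ref{thm:main} is the case $D_1=\dots=D_k=E(G)$.

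\begin{definition}[Gap problem]\label{def:gap}
Given a target $L>0$, either output a selection $F$ with $\Dist_{G-F}(s,t)\ge(1-\eps)L$, or report failure. Reporting failure is allowed only if $\OPT<L$.
\end{definition}

To solve the gap problem we set
\[
M=\lceil 3(k+1)/\eps\rceil,\qquad \Lambda=\lceil\log (km)\rceil,\qquad \eta=1/\Lambda,
\]
and multiply all weights by $M/L$. The target is then $M$. When $\OPT\ge M$, we fix for the analysis a selection $F^*=\{x_1,\dots,x_k\}$ that reaches the target, and write
\[
\ell(v)=\Dist_{G-F^*}(s,v).
\]
The algorithm knows neither $F^*$ nor $\ell$. We have $\ell(s)=0$, $\ell(t)\ge M$, and
\begin{equation}\label{eq:lip}
\ell(v)\le\ell(u)+w(P)\qquad\text{for every $u$-$v$ walk $P$ that avoids $F^*$.}
\end{equation}

\section{Technical Outline}\label{sec:outline}

The algorithm is a search of bounded depth over the following objects.

\begin{definition}[State]\label{def:state}
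A \emph{state} consists of a list $C_i$ and a threshold $g_i\in\{0,\dots,M\}$ for each $1\le i\le k$. The list $C_i$ is a nonempty sequence of distinct edges of $D_i$. The state is \emph{valid} if, for every $i$, the list $C_i$ contains $x_i$ and every edge $e$ that comes after $x_i$ in $C_i$ satisfies $\ell(\Tail(e))\ge g_i$.
\end{definition}

In the \emph{initial state}, $C_i$ lists $D_i$ in any order and $g_i=0$. It is valid whenever $\OPT\ge M$. It is convenient to put $g_0=M$ in every state. This is the threshold associated with $t$.

Validity lets us rule out many candidates at once. If an edge of $C_i$ has its tail at distance less than $g_i$ from $s$ in $G-F^*$, then $x_i$ is this edge or a later one, and all earlier edges can be discarded. A larger threshold makes the rule stronger. We show that from a valid state we can either find a solution, or produce a few new states, one of which is valid and has a larger sum of thresholds.

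\subsection{Sweeping the Lists}\label{sec:sweep}

Fix a state. We keep a pointer $p_i$ into each list, starting at $p_i=1$. The selection under inspection is $\{C_1[p_1],\dots,C_k[p_k]\}$. We think of length as time, and give each edge $e$ a \emph{gate}
\[
\Gate(e)=\max\bigl(\{0\}\cup\{g_i : 1\le i\le k,\ e=C_i[p]\text{ for some }p\ge p_i\}\bigr).
\]
A traveler who reaches the tail of $e$ at time $\theta$ waits until the gate opens, and arrives at the head at time $\max\{\theta,\Gate(e)\}+w(e)$. No edge is deleted. Pointers only move forward, so gates only decrease.

The sweep runs in steps $r=0,1,2,\dots$, and pointers move only at the end of a step. Let $\Gate_r$ denote the gates during step $r$. Let $a_r(v)$ be the earliest arrival time at $v$ under these gates for a traveler who starts from $s$ at time $0$. We work with \emph{estimates} $\tilde a_r(v)\in[0,M]$ that are multiples of $\eta/2$, are non-increasing in $r$, and satisfy
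\begin{equation}\label{eq:est}
\min\{a_r(v),M\}\le\tilde a_r(v)\le a_r(v)+\eta .
\end{equation}
The simplest way to obtain them is to compute $a_r$ by Dijkstra's algorithm in each step and to round $\min\{a_r(v),M\}$ up.

Algorithm~\ref{alg:sweep} applies the rule above as if the paths it finds avoided $F^*$. Each step that does not output a selection records a \emph{type} $i_r\in\{0,\dots,k\}$ and a vertex $z_r$. Every step but the last moves a pointer, so $r\le k(m-1)<2^\Lambda$ throughout.

\begin{algorithm}[t]
\caption{\textbf{Sweep}$(C_1,\dots,C_k,g_1,\dots,g_k)$}
\label{alg:sweep}
\begin{algorithmic}[1]
\State $p_i\gets1$ for all $1\le i\le k$
\For{$r=0,1,2,\dots$}
  \State compute the estimates $\tilde a_r$ and extend the history tree (Lemma~\ref{lem:tree})
  \If{$\tilde a_r(t)\le g_0-2$}
    \State $(i_r,z_r)\gets(0,t)$; \textbf{stop} without output
  \ElsIf{$\tilde a_r(\Tail(C_i[p]))\le g_i-2$ for some $1\le i\le k$ and $p>p_i$}
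    \State for one such pair, $(i_r,z_r)\gets(i,\Tail(C_i[p]))$ and $p_i\gets p$
  \Else
    \State \textbf{output} $\{C_1[p_1],\dots,C_k[p_k]\}$ and \textbf{stop}
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

When the sweep outputs a selection, a traveler who avoids it waits at most once per list, and only briefly. So arrival times are close to lengths, which gives the next lemma.

\begin{lemma}\label{lem:output}
For any state, valid or not, a selection $F$ output by the sweep satisfies $\Dist_{G-F}(s,t)\ge(1-\eps)M$.
\end{lemma}

If the state is valid and there is no output, then either some pointer passes its edge $x_i$, or the traveler reaches $t$ early although no pointer has done so. We look at the first step in which one of these happens.

\begin{lemma}\label{lem:critical}
Suppose that $\OPT\ge M$, the state is valid, and the sweep has no output. Then there is a step $r^*$, of type $i=i_{r^*}$, with the following properties.
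\begin{itemize}
\item[(S1)] $\Gate_r(x_j)\ge g_j$ for all $r\le r^*$ and $1\le j\le k$.
\item[(S2)] $\ell(z_r)\ge g_i$ for every step $r\ge r^*$ of type $i$.
\end{itemize}
\end{lemma}

The fast way to $z_{r^*}$ must use a failed edge, by (S2). By (S1) it does so only after the gate of that edge has opened. This is the source of our progress.

\subsection{The History Tree}\label{sec:tree}

The algorithm does not know $r^*$, so it has to remember fast paths for all steps. Exact earliest-arrival paths can change in every step, but approximate ones fit into a small tree.

In the \emph{history tree} $T$, every node is a copy of a vertex of $G$. Every tree edge is a copy of an edge of $G$, directed from the vertex of the parent to the vertex of the child, and has the same weight. Each node $y$ carries a number $\Time(y)$. The root is a copy of $s$ with time $0$. For a tree edge $e$ entering $y$, its \emph{departure time} is $\Dep(e)=\Time(y)-w(e)$.

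\begin{lemma}\label{lem:tree}
Let $q=1+2M\Lambda^2$. During the sweep one can grow $T$, by adding leaves, so that the following hold.
\begin{itemize}
\item[(T1)] A tree edge $e=(y',y)$ added in step $r$ has $\Dep(e)=\max\{\Time(y'),\Gate_r(e)\}$.
\item[(T2)] After the extension in step $r$, every vertex $v$ with $a_r(v)<M-1$ has a copy of time at most $a_r(v)+1$.
\item[(T3)] Every vertex and every edge of $G$ has at most $q$ copies.
\end{itemize}
Given the changes of the estimates, the total time is $O(qm\log m)$.
\end{lemma}

For a recorded pair $(i_r,z_r)$ we have $\tilde a_r(z_r)\le g_{i_r}-2<M$, and thus $a_r(z_r)\le g_{i_r}-2$ by~\eqref{eq:est}. Using (T2), we fix a copy $y_r$ of $z_r$ that exists in step $r$ and satisfies
\begin{equation}\label{eq:mark}
\Time(y_r)\le g_{i_r}-1 .
\end{equation}

\subsection{Ordering the Edges of a Tree}\label{sec:order}

Consider the last copy $e^*$ of a failed edge on the tree path to $y_{r^*}$. We want a list that contains $e^*$ and in which all later edges are far from $s$ in $G-F^*$. By (S2) and~\eqref{eq:lip}, an edge is far from $s$ if a short tree path without failures leads from it to a node $y_r$, where $r\ge r^*$ has the same type as $r^*$. The next lemma finds such a list without knowing $r^*$ or the failures. It concerns trees only.

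Let the nodes of a rooted tree have labels in $\mathbb Z\cup\{-\infty\}$. For a set $Z$ of tree edges and an integer $\rho$, call a tree edge \emph{$(Z,\rho)$-open} if it is the first edge of a downward path that contains no edge of $Z$ and ends at a node of label at least $\rho$.

\begin{lemma}\label{lem:order}
Given a labeled rooted tree with $\nu\ge2$ nodes and an integer $K\ge2$, one can compute $(K\log\nu)^{O(1)}$ sequences of tree edges in $\nu\cdot(K\log \nu)^{O(1)}$ time, with the following property. Let $Z$ be any set of at most $K$ tree edges and $\rho$ any integer. Let $Q$ be any downward path that ends at a node of label at least $\rho$, and whose only edge in $Z$ is its first edge $e^*$. Then some sequence has an occurrence of $e^*$ after which all edges are $(Z,\rho)$-open.
\end{lemma}

The proof cuts the heavy paths into blocks at all scales, and sorts the blocks by the largest label in a limited region below them. The set $Z$ can spoil only $O(K\log^2\nu)$ blocks, and hashing separates these from the block of $e^*$. It matters that the number of sequences is polynomial in $K$, because our value $K=kq$ is polylogarithmic in $m$.

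\subsection{Refining a State}\label{sec:refine}

After a sweep without output, we generate the \emph{successors} of the state. If $T$ has no edge, there are none. Otherwise we do the following for each $i\in\{0,\dots,k\}$ and each $j\in\{1,\dots,k\}$ with $g_j<g_i$.
\begin{enumerate}
\item Label each node $y$ of $T$ with the largest $r$ such that $i_r=i$ and $y_r=y$, or with $-\infty$ if there is no such $r$. Apply Lemma~\ref{lem:order} with $K=kq$.
\item In each resulting sequence, keep the tree edges that have departure time at least $g_j$ and are copies of edges of $D_j$. Replace them by the corresponding edges of $G$, and keep only the last occurrence of each edge.
\item For each nonempty list so obtained, form a successor in which this list replaces $C_j$ and $g_j+1$ replaces $g_j$. The other lists and thresholds are unchanged.
\end{enumerate}
Since $g_j+1\le g_i\le M$, every successor is a state.

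\begin{lemma}\label{lem:progress}
If $\OPT\ge M$, the state is valid, and the sweep has no output, then some successor is valid.
\end{lemma}

\section{Whole Algorithm and Running Time}\label{sec:whole}

To solve the gap problem we run Algorithm~\ref{alg:search} on the initial state. We report failure if the whole search ends without output.

\begin{algorithm}[t]
\caption{\textbf{Search}$(S)$}
\label{alg:search}
\begin{algorithmic}[1]
\State run \textbf{Sweep}$(S)$
\If{the sweep outputs a selection $F$}
  \State output $F$ and terminate the whole search
\EndIf
\For{each successor $S'$ of $S$}
  \State \textbf{Search}$(S')$
\EndFor
\end{algorithmic}
\end{algorithm}

The last ingredient is the cost of one sweep.

\begin{lemma}\label{lem:time}
A sweep can be carried out in $(M\log m)^{O(1)}\cdot m^2$ time using Dijkstra's algorithm, and in $2^{O(M)}\cdot m^{1+o(1)}$ time using the algorithm of~\cite{Liu25}.
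\end{lemma}

Lemmas~\ref{lem:output}--\ref{lem:time} are proved in the appendices. We now derive the main theorem from them, for arbitrary domains $D_1,\dots,D_k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum $g_1+\dots+g_k$ grows by one from a state to a successor, so the depth of the recursion is at most $kM$. Any output is correct by Lemma~\ref{lem:output}. Suppose that $\OPT\ge M$ and that there is no output. The initial state is valid, so the search visits a valid state of greatest depth. This contradicts Lemma~\ref{lem:progress}. Hence the gap problem is solved correctly.

The history tree has at most $nq$ nodes, and $k\le M$. By Lemma~\ref{lem:order}, a state has $(M\log m)^{O(1)}$ successors, which are computed in $m\cdot(M\log m)^{O(1)}$ time. By Lemma~\ref{lem:time}, the search takes $(M\log m)^{c}\cdot m^{1+o(1)}$ time, where $c=O(kM)=O(k^2/\eps)$. If $\log m\le c^2$, then $(\log m)^c\le c^{2c}$. Otherwise $(\log m)^c\le2^{\sqrt{\log m}\,\log\log m}=m^{o(1)}$. In both cases the time is $(k/\eps)^{O(k^2/\eps)}\cdot m^{1+o(1)}$.

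It remains to find the target, for which we return to the original integer weights. First try $L=2nW$. An output has distance at least $nW$, which exceeds the length of every simple path. It therefore disconnects $t$ from $s$ and is optimal. If there is no output, run a binary search on integers $L_0<L_1$ with the following invariant: $\OPT<L_1$, and we hold a selection of distance at least $(1-\eps)L_0$. Start with $L_0=0$, $L_1=2nW$ and any selection. Solve the gap problem for the midpoint, and assign the midpoint to $L_0$ if there is an output and to $L_1$ otherwise. After $O(\log(nW))$ calls we have $L_1=L_0+1$, and then $\OPT\le L_0$ by integrality.
\end{proof}

\section{Concluding Remarks}

For every fixed $k$ and $\eps$, a set of $k$ failures that is within $1-\eps$ of the worst possible can be found in almost linear time. For this task, the speedup that approximation gives for one failure~\cite{Ber10,HKIM24} thus extends to any fixed number of failures. Several questions remain open.
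\begin{itemize}
\item Our running time is exponential in $1/\eps$. Is $(1/\eps)^{f(k)}\cdot\mathrm{poly}(n)$ possible? The known hardness results do not exclude it.
\item Can the exponent $O(k^2/\eps)$ be made linear in $k$?
\item The oracle of~\cite{HKIM24} handles all destinations together. Can $\OPT$ be approximated for all $t$ in almost linear total time?
\item Can the budget in Corollary~\ref{cor:variants} be met exactly?
\end{itemize}

\appendix

\section{Analysis of the Sweep}

\begin{proof}[Proof of Lemma~\ref{lem:output}]
Let $r$ be the step in which $F$ is output, and let $P$ be any $s$-$t$ path in $G-F$. Let a traveler follow $P$ under $\Gate_r$, and let $\theta(v)$ be the arrival time at a vertex $v$ of $P$. By~\eqref{eq:est},
\[
\theta(v)\ge a_r(v)\ge\tilde a_r(v)-1 .
\]
Suppose that the traveler waits for an edge $e$ with tail $u$. Then $\Gate_r(e)>0$, so $\Gate_r(e)=g_i$ and $e=C_i[p]$ for some $i\ge1$ and $p\ge p_i$. As $e\notin F$, we have $p>p_i$. No pointer could be moved in step $r$, so $\tilde a_r(u)>g_i-2$ and $\theta(u)>g_i-3$. Thus the wait lasts less than $3$. Afterwards the time is at least $g_i$, so the same index $i$ does not cause another wait. The total waiting time is therefore at most $3k$.

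We also have $\tilde a_r(t)>M-2$, which gives $\theta(t)>M-3$. Hence $w(P)>M-3(k+1)\ge(1-\eps)M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
Let $p_j^*$ be the position of $x_j$ in $C_j$. Let $r^*$ be the first step that has type $0$ or moves some pointer $p_j$ to a position greater than $p_j^*$. It exists because a sweep without output ends with a step of type $0$. When the gates of a step $r\le r^*$ are determined, we have $p_j\le p_j^*$ for all $j$. This gives (S1).

Let $i=i_{r^*}$. If $i=0$, then (S2) is the inequality $\ell(t)\ge M$. If $i\ge1$, every step $r\ge r^*$ of type $i$ moves $p_i$ to a position $p>p_i^*$ and records $z_r=\Tail(C_i[p])$. So (S2) follows from validity.
\end{proof}

\section{Proof of Lemma~\ref{lem:tree}}

\subsection{Construction}

Let $\Pop(r)$ be the number of ones in the binary representation of $r$. For $r\ge1$, let $r^-$ be obtained from $r$ by clearing its lowest one bit. Thus $\Pop(r^-)=\Pop(r)-1$ and $\Pop(r)\le\Lambda$. A vertex $v\ne s$ is \emph{active} in step $r$ if $r=0$ or $\tilde a_r(v)\ne\tilde a_{r^-}(v)$. The vertex $s$ is never active.

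For each vertex $v$ we maintain a copy of smallest time and denote that time by $b(v)$, with $b(v)=\infty$ if $v$ has no copy. Initially $T$ consists of the root. An edge $e=(u,v)$ \emph{offers} the value $\max\{b(u),\Gate_r(e)\}+w(e)$ to $v$. In step $r$ we run Dijkstra's algorithm on the active vertices only.
\begin{enumerate}
\item The initial key of an active vertex $v$ is the minimum of $b(v)$ and the offers of the edges that enter $v$ from inactive vertices.
\item Repeatedly extract an active vertex $v$ of smallest key. If the key is less than $b(v)$, it is the offer of some edge $e=(u,v)$. In this case, attach a new copy of $v$ to the best copy of $u$ by a copy of $e$, and set its time and $b(v)$ to the key.
\item After each extraction, lower the keys of the remaining active vertices according to the offers of the edges leaving $v$.
\end{enumerate}
The map $\theta\mapsto\max\{\theta,\Gate_r(e)\}+w(e)$ is non-decreasing and its value is at least $\theta$. So the usual correctness proof of Dijkstra's algorithm applies and gives the following fact.
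\begin{itemize}
\item[($*$)] Let $P$ be a path from an inactive vertex $u$ to a vertex $v$, all of whose vertices after $u$ are active. At the end of step $r$, $b(v)$ is at most the arrival time of a traveler who starts from $u$ at time $b(u)$ and follows $P$ under $\Gate_r$.
\end{itemize}

\subsection{Correctness}

Property (T1) holds by construction. For (T2), put $\Delta_r=\eta\cdot\Pop(r)\le1$. We prove by induction on $r$ that, at the end of step $r$,
\begin{equation}\label{eq:inv}
a_r(v)+\Delta_r<M\quad\Longrightarrow\quad b(v)\le a_r(v)+\Delta_r .
\end{equation}
This is clear for $v=s$. Let $v\ne s$ satisfy the premise.

Suppose first that $v$ is inactive. Then $r\ge1$, and
\[
\tilde a_{r^-}(v)=\tilde a_r(v)\le a_r(v)+\eta<M .
\]
By~\eqref{eq:est}, $a_{r^-}(v)\le a_r(v)+\eta$. Hence $a_{r^-}(v)+\Delta_{r^-}\le a_r(v)+\Delta_r<M$. The induction hypothesis for $r^-$ gives the conclusion, since $b(v)$ never increases.

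Suppose next that $v$ is active. Take a path from $s$ on which the traveler reaches $v$ at time $a_r(v)$. Let $u$ be its last inactive vertex, and let $\theta$ be the time at which the traveler reaches $u$. Then $a_r(u)\le\theta\le a_r(v)$, so the cases already proved give $b(u)\le\theta+\Delta_r$. A start that is delayed by at most $\Delta_r$ delays every later arrival by at most $\Delta_r$. Thus ($*$) gives $b(v)\le a_r(v)+\Delta_r$. This proves~\eqref{eq:inv}, and (T2) follows.

For (T3), note that a vertex gains at most one copy in each step in which it is active, and none in other steps. Its estimate changes at most $2M/\eta=2M\Lambda$ times. If it is active in a step $r\ge1$, then one of these changes occurs in a step of the interval $(r^-,r]$. These intervals have $\Lambda$ possible lengths, and intervals of equal length are disjoint. So each change lies in at most $\Lambda$ of them, and the vertex is active in at most $1+2M\Lambda^2=q$ steps. Distinct copies of an edge $(u,v)$ enter distinct copies of $v$, so the same bound holds for edges.

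The active vertices of step $r$ are found by collecting the changes made in $(r^-,r]$. Over all steps this takes $O(nq+km\Lambda)=O(qm)$ time. Each activation scans the edges incident to one vertex, so the runs of Dijkstra's algorithm take $O(qm\log m)$ time in total.\qed

\section{Proof of Lemma~\ref{lem:order}}

\subsection{Construction}

For each non-leaf node, choose a child with a largest subtree and call the edge to it \emph{heavy}. All other edges are \emph{light}. A \emph{spine} is a downward path that starts with a light edge, or with the heavy edge of the root, and then follows heavy edges down to a leaf. The spines partition the tree edges. The subtree size at least halves along a light edge, so a path from the root has edges in at most $\lambda=1+\lfloor\log\nu\rfloor$ spines.

For each \emph{scale} $h\in\{0,\dots,\lambda-1\}$, cut every spine from the top into \emph{blocks} of $2^h$ edges. The last block of a spine may be shorter. Let $B$ be a block of scale $h$ on a spine $S$, and let $y_B$ be its bottom node. We define the following objects.
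\begin{itemize}
\item The \emph{extension} $B^+$ consists of the next $2^{h+1}$ edges of $S$ below $B$, or of all remaining edges if there are fewer.
\item The \emph{region} of $B$ is the set of descendants $y$ of $y_B$, including $y_B$, such that the path from $y_B$ to $y$ uses no edge of $S$ outside $B^+$.
\item The \emph{key} of $B$ is the largest label in its region.
\item The \emph{territory} of $B$ consists of the edges of $B$ and the edges of the paths from $y_B$ to the nodes of its region.
\end{itemize}
Number the blocks of all scales by $1,\dots,\beta$, where $\beta\le\nu\lambda$, and put $J=3K\lambda^2$. For each of the first $\lfloor J\log\beta\rfloor+1$ primes $\pi$ and each residue $c$ modulo $\pi$, we output one sequence. It is formed from the blocks whose numbers are congruent to $c$ modulo $\pi$. We sort these blocks by non-decreasing key, and write the edges of each block from top to bottom.

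The primes used are bounded by a polynomial in their number, so there are $(K\log\nu)^{O(1)}$ sequences. To compute the keys, first find for each node the largest label among the node itself and the subtrees below its light edges. The key of $B$ is the maximum of these values over $y_B$ and the nodes of $B^+$. At each scale an edge lies in at most two extensions, so this takes $O(\nu\lambda)$ time. The total time is $\nu\cdot(K\log\nu)^{O(1)}$.

\subsection{Correctness}

Fix $Z$, $\rho$, $Q$ and $e^*$ as in the lemma. We write ``open'' for ``$(Z,\rho)$-open''. Call a block \emph{dirty} if its territory contains an edge of $Z$, and \emph{clean} otherwise.

\medskip\noindent\emph{At most $J$ blocks are dirty.}
Let $e$ be an edge in the territory of a block $B$ on a spine $S$. Consider the path that starts at the root and ends with $e$. It has an edge in $S$, and its last edge in $S$ belongs to $B\cup B^+$. Given $e$, there are at most $\lambda$ choices of $S$ and $\lambda$ choices of the scale. These determine the last edge, and at most three blocks $B$ of that scale contain it in $B\cup B^+$. So $e$ lies in at most $3\lambda^2$ territories, and the claim follows from $|Z|\le K$.

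\medskip\noindent\emph{All edges of a clean block of key at least $\rho$ are open.}
From such an edge, go down to the bottom of the block and then to a node of largest label in the region. This path stays in the territory and so avoids $Z$.

\medskip\noindent\emph{Some block $B^*$ of key at least $\rho$ contains $e^*$ and has only open edges after $e^*$.}
Let $S$ be the spine of $e^*$. The edges of $Q$ in $S$ form a prefix of $Q$. Let $d\ge1$ be their number, and choose $h$ with $2^h\le d<2^{h+1}$. Let $B^*$ be the block of scale $h$ that contains $e^*$. The part of $B^*$ that starts with $e^*$ has at most $2^h\le d$ edges, so it is a prefix of $Q$. Every edge of $Q$ after $e^*$ is open, as the rest of $Q$ shows. Fewer than $2^{h+1}$ edges of $Q$ lie in $S$ below $B^*$, so they all belong to the extension of $B^*$. The last node of $Q$ is therefore in the region of $B^*$, and the key of $B^*$ is at least $\rho$.

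\medskip
Now multiply the differences between the number of $B^*$ and the numbers of the dirty blocks other than $B^*$. The product is nonzero and has absolute value at most $\beta^J$, so it has at most $J\log\beta$ prime divisors. Hence one of our primes $\pi$ divides none of the differences. Take the sequence for $\pi$ and the residue of $B^*$. Every block that follows $B^*$ in it is clean and has key at least $\rho$. Consequently, all edges after the occurrence of $e^*$ in $B^*$ are open.\qed

\section{Proof of Lemma~\ref{lem:progress}}

By (T1), the departure time of a tree edge is at least the time of its upper end. So if a downward path $R$ of $T$ starts with an edge $e$ and ends at a node $y$, then
\begin{equation}\label{eq:len}
w(R)\le\Time(y)-\Dep(e).
\end{equation}
Every downward path corresponds to a walk of the same length in $G$.

Let $r^*$ and $i$ be as in Lemma~\ref{lem:critical}. Let $Z$ be the set of all copies of edges of $F^*$ in the final tree. By (T3), $|Z|\le kq=K$.

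The tree path from the root to $y_{r^*}$ corresponds to a walk from $s$ to $z_{r^*}$. Its length is at most $\Time(y_{r^*})\le g_i-1$ by~\eqref{eq:mark}, whereas $\ell(z_{r^*})\ge g_i$ by (S2). So the path contains an edge of $Z$. Let $e^*$ be the last one, and choose $j$ such that $e^*$ is a copy of $x_j$. The node $y_{r^*}$ exists in step $r^*$, so $e^*$ was added in that step or earlier. Now (T1) and (S1) give
\[
g_j\le\Dep(e^*)\le\Time(y_{r^*})\le g_i-1 .
\]
In particular, the pair $(i,j)$ is considered in Section~\ref{sec:refine}.

Under the labels used for this pair, $y_{r^*}$ has label at least $r^*$. Apply Lemma~\ref{lem:order} with $\rho=r^*$ and with the path $Q$ from $e^*$ down to $y_{r^*}$. We obtain a sequence with an occurrence of $e^*$ after which all edges are $(Z,r^*)$-open. Let $C_j'$ be the list derived from this sequence. Since $\Dep(e^*)\ge g_j$ and $x_j\in D_j$, the edge $e^*$ passes the filter, so $C_j'$ contains $x_j$.

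Let $(u,v)$ be an edge after $x_j$ in $C_j'$. We kept last occurrences, so it has a copy $e$ that passes the filter and appears after $e^*$ in the sequence. Thus $\Dep(e)\ge g_j$, and $e$ is $(Z,r^*)$-open. The latter means that $e$ is the first edge of a downward path $R$ that avoids $Z$ and ends at a node $y_r$ with $r\ge r^*$ and $i_r=i$. By~\eqref{eq:len} and~\eqref{eq:mark},
\[
w(R)\le g_i-1-g_j .
\]
The corresponding walk in $G$ leads from $u$ to $z_r$ and avoids $F^*$. By~\eqref{eq:lip} and (S2),
\[
g_i\le\ell(z_r)\le\ell(u)+g_i-1-g_j ,
\]
that is, $\ell(u)\ge g_j+1$. So $C_j'$ and $g_j+1$ satisfy the condition of Definition~\ref{def:state}. The other lists and thresholds are unchanged, and the successor is valid.\qed

\section{Proof of Lemma~\ref{lem:time}}

Apart from computing the estimates, a sweep takes $m\cdot(M\log m)^{O(1)}$ time. Indeed, each of the at most $km$ list entries is passed by its pointer at most once, and then one gate is recomputed in $O(k)$ time. When the estimate of a vertex is set or changed, which happens $O(M\Lambda)$ times per vertex, we scan the list entries with that tail. Those that meet their bound $g_i-2$ go into a queue. The second test of Algorithm~\ref{alg:sweep} takes entries from the queue until it finds one that is still ahead of its pointer. The cost of the history tree is given by Lemma~\ref{lem:tree}.

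One run of Dijkstra's algorithm in each of the at most $km$ steps now gives the first bound. If $M>\log m$, then $m^2\le2^Mm$, and the second bound follows from the first. So assume $M\le\log m$. We use the following result.

\begin{theorem}[Liu~\cite{Liu25}]\label{thm:liu}
Consider a directed graph with a fixed source that undergoes at most $N$ edge insertions, with weights in $[1,\mathrm{poly}(N)]$. For any $\delta\ge1/\mathrm{polylog}(N)$, there is a deterministic algorithm that maintains, for every vertex, a value between its distance from the source and $1+\delta$ times that distance, in total time $N^{1+o(1)}$.
\end{theorem}

We reduce arrival times to ordinary distances by treating one gate value at a time. For $0\le j\le M$, let $H_j$ be the subgraph formed by the edges whose current gate is at most $j$. It only gains edges during the sweep. Let $A^j(v)$ be the earliest arrival time at $v$ within $H_j$ under the current gates. It never increases, and $A^M(v)=a_r(v)$ in step $r$. Put $A^{-1}(s)=0$ and $A^{-1}(v)=\infty$ for $v\ne s$. Then
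\begin{equation}\label{eq:rec}
A^j(v)=\min\Bigl\{A^{j-1}(v),\ \min_u\bigl(\max\{A^{j-1}(u),j\}+\Dist_{H_j}(u,v)\bigr)\Bigr\}.
\end{equation}
The left side is at most the right side because there is no waiting in $H_j$ after time $j$. For the converse, take an optimal path to $v$ in $H_j$. If it has no edge of gate exactly $j$, the first term applies. Otherwise let $u$ be the tail of its first such edge.

Let $\xi=\eta/(6(M+1))$. We maintain non-increasing values $\tilde A^j(v)\in[0,M]$ that are multiples of $\xi$ and satisfy
\begin{equation}\label{eq:level}
\min\{A^j(v),M\}\le\tilde A^j(v)\le A^j(v)+3(j+1)\xi .
\end{equation}
For $j=-1$ we take $\tilde A^{-1}(s)=0$ and $\tilde A^{-1}(v)=M$ for $v\ne s$. For each $j\ge0$ we run Theorem~\ref{thm:liu}, with $\delta=\xi/(M+1)$, on the following graph. It contains the edges of $H_j$ of weight at most $M$, and a new source $\sigma$. Whenever $\tilde A^{j-1}(u)$ is set or decreases, we insert an edge $(\sigma,u)$ of weight $\max\{\tilde A^{j-1}(u),j\}$. All weights are rounded up to positive multiples of $\xi/n$, which adds at most $\xi$ to the length of a simple path. In each step the instances are updated in increasing order of $j$.

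Let
\[
X(v)=\min_u\bigl(\max\{\tilde A^{j-1}(u),j\}+\Dist_{H_j}(u,v)\bigr).
\]
The value that instance $j$ maintains for $v$ is at least $X(v)$. If $X(v)\le M$, it is at most $(1+\delta)(X(v)+\xi)\le X(v)+2\xi$. We round it up to a multiple of $\xi$. Then we set $\tilde A^j(v)$ to the minimum of this number, $\tilde A^{j-1}(v)$, and the previous value of $\tilde A^j(v)$, which is initially $M$.

The lower bound in~\eqref{eq:level} follows from~\eqref{eq:rec} and the lower bound for $j-1$. Previous values continue to satisfy it because $A^j(v)$ never increases. The upper bound is trivial if its right side is at least $M$. Otherwise,~\eqref{eq:rec} and the upper bound for $j-1$ show that $\tilde A^{j-1}(v)$ or $X(v)$ is at most $A^j(v)+3j\xi<M$, and we have added at most $3\xi$ to it.

Since $3(M+1)\xi=\eta/2$, rounding $\tilde A^M(v)$ up to a multiple of $\eta/2$ gives estimates that satisfy~\eqref{eq:est}. There are $M+1$ instances, and each receives $O(m+nM/\xi)$ insertions. As $k\le M\le\log m$, the quantities $M$, $1/\xi$ and $1/\delta$ are polylogarithmic in $m$. Measured in units of $\xi/n$, the weights lie in $[1,\mathrm{poly}(m)]$. The total time is therefore $m^{1+o(1)}$.\qed

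\section{Proof of Corollary~\ref{cor:variants}}

The proof of Theorem~\ref{thm:main} allows arbitrary nonempty domains $D_i$. An instance in which nothing may fail is trivial, so we disregard that case.

For vertex failures, split each $v\notin\{s,t\}$ into an edge $(v_{\mathrm{in}},v_{\mathrm{out}})$ of weight $0$, and let every $D_i$ be the set of these edges. If the graph is undirected, first replace each edge by two opposite edges. For edge failures in an undirected graph, replace each edge $e=\{u,v\}$ by two new vertices $\alpha_e,\beta_e$, an edge $(\alpha_e,\beta_e)$ of weight $w(e)$, and the edges $(u,\alpha_e)$, $(v,\alpha_e)$, $(\beta_e,u)$, $(\beta_e,v)$ of weight $0$. The domains consist of the edges $(\alpha_e,\beta_e)$. Both reductions preserve the distance under every failure set, and increase the size of the graph by a constant factor.

For the second item, add next to each edge a parallel edge with the raised weight, and leave it out of the domains.

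For the third item, let $\gamma=\eps B/k$. Enumerate all $k'\in\{1,\dots,k\}$ and all vectors $(b_1,\dots,b_{k'})$ of nonnegative integers with sum at most $k/\eps+k$. There are $(k/\eps)^{O(k)}$ choices. For each one, let $D_i$ be the set of edges of cost at most $b_i\gamma$, and run the algorithm if no $D_i$ is empty. Return the best of the outputs and the empty set. Every output costs at most $(k/\eps+k)\gamma=(1+\eps)B$. If an optimal set is nonempty, then dividing the costs of its edges by $\gamma$ and rounding up gives one of the enumerated vectors. For that vector the optimal set is a selection, so the output has distance at least $(1-\eps)\OPT$.

Finally, the largest diameter under $k$ edge failures is the maximum of $\OPT$ over all pairs $(s,t)$, so it suffices to run the algorithm for every pair.\qed

\end{document}
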